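# Instability of bubbling and Morse index rigidity for $\alpha$-harmonic maps between two-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that bubbling of Sacks–Uhlenbeck $\alpha$-harmonic maps between round $2$-spheres always costs Morse index, although every bubble is stable. If a sequence with bounded $\alpha$-energy bubbles as $\alpha\searrow1$, then the number of nonconstant components of its limit is at most a universal multiple of the Morse index. Hence stable sequences of bounded energy are smoothly compact in every degree. Below any fixed energy level and for $\alpha$ close to $1$, stable maps of degree $0$ are constant and stable maps of degree $\pm1$ are orthogonal. This answers, for bounded energy, a question of Lamm, Malchiodi and Micallef for the target for which it was posed. The proof uses the Hopf differential to direct the edges of the bubble tree, and constructs negative variations whose second variation has order $\alpha-1$.

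## 1. Introduction and main results

### 1.1. Background and motivation

Let $(\mathbb S^2,g)$ be the unit round sphere and fix $\kappa>0$. For $\alpha>1$ and $u:\mathbb S^2\to\mathbb S^n$, set
$$
E_\alpha(u)=\frac12\int_{\mathbb S^2}(\kappa+|du|^2)^\alpha\,dA,\qquad E(u)=\frac12\int_{\mathbb S^2}|du|^2\,dA .
$$
Critical points of $E_\alpha$ are called $\alpha$-harmonic. They are smooth, and we call them *stable* when their Morse index is zero. Sacks and Uhlenbeck [SU] introduced them to construct harmonic spheres as limits when $\alpha\searrow1$. A sequence of bounded $\alpha$-energy subconverges to a harmonic base map together with finitely many bubbles.

This approximation does not reach every harmonic map. Lamm, Malchiodi and Micallef [LMM1, LMM2] studied $n=2$ with $\alpha$ near $1$. They proved that maps of degree $0$ are constant, and maps of degree $\pm1$ are orthogonal, below thresholds corresponding to Dirichlet energies $8\pi$ and $12\pi$. They also constructed nontrivial solutions of higher energy, and raised the following problem in the introduction of [LMM2].

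**Question.** Can Morse index bounds replace the energy thresholds in the rigidity theorem for $\alpha$-harmonic maps $\mathbb S^2\to\mathbb S^2$?

Gao and Zhu [GZ] treated the targets $\mathbb S^n$ with $n\ge3$. Below an arbitrary fixed energy level and for $\alpha$ near $1$, they showed that a nonconstant $\alpha$-harmonic sphere of index less than $3(n-2)$ is an isometric equator. Their argument starts from lower semicontinuity [MR, DRS],
$$
\liminf_{j\to\infty}\operatorname{ind}E_{\alpha_j}(u_j)\ge\sum_v\operatorname{ind}E(\omega_v),\tag{1.1}
$$
where the $\omega_v$ are the limiting harmonic spheres. Each nonconstant one contributes at least $n-2$, and the problem reduces to two bubbles of degree one.

For $n=2$ there is no such reduction. Harmonic maps $\mathbb S^2\to\mathbb S^2$ are holomorphic or antiholomorphic and minimize energy in their degree. The right side of (1.1) therefore vanishes, and bubble trees of every size and degree must be considered. This is the case treated here.

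### 1.2. Morse index rigidity between round $2$-spheres

**Theorem 1.1.** *Fix $\kappa>0$ and $\Lambda<\infty$.*

1. *Every sequence of stable $\alpha_j$-harmonic maps $u_j:\mathbb S^2\to\mathbb S^2$ with $\alpha_j\searrow1$ and $E_{\alpha_j}(u_j)\le\Lambda$ has a subsequence converging smoothly to a holomorphic or antiholomorphic map.*
2. *There is $\alpha_0=\alpha_0(\kappa,\Lambda)>1$ such that a stable $\alpha$-harmonic map $u:\mathbb S^2\to\mathbb S^2$ with $1<\alpha<\alpha_0$ and $E_\alpha(u)\le\Lambda$ is constant if $\deg u=0$, and belongs to $O(3)$ if $\deg u=\pm1$.*

*In degree $0$ the index hypothesis is sharp: for $\Lambda$ large and $\alpha$ close to $1$, there are nonconstant examples of index exactly $1$.*

As in [GZ], the level $\Lambda$ is arbitrary but $\alpha_0$ depends on it. We do not remove this dependence. Nor do we decide whether index $1$ occurs in degree $\pm1$.

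### 1.3. Morse index and the number of bubbles

The limit of a sequence is described by a tree, recalled in Theorem 2.1. Its edges are the necks, and its vertices carry harmonic spheres, some of which may be constant. Let $N$ be the number of nonconstant components, counting the base map if it is nonconstant. Let $\mathfrak c$ be the least number of edges whose removal separates the nonconstant holomorphic components from the nonconstant antiholomorphic ones.

**Theorem 1.2 (Index of bubbling).** *Let $u_j:\mathbb S^2\to\mathbb S^2$ be $\alpha_j$-harmonic, with $\alpha_j\searrow1$ and bounded $\alpha_j$-energy. Suppose that $u_j$ converges to a bubble tree with at least one bubble. Then components of both orientations occur, so that $\mathfrak c\ge1$, and*
$$
\liminf_{j\to\infty}\operatorname{ind}E_{\alpha_j}(u_j)\ \ge\ \max\Big\{\mathfrak c,\ \frac N{28}\Big\}.
$$

The constant $28$ is independent of the energy and the degrees. We have not tried to optimize it.

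**Corollary 1.3.** *For such a sequence and an equatorial inclusion $\iota:\mathbb S^2\to\mathbb S^n$, $n\geq2$,*
$$
\liminf_{j\to\infty}\operatorname{ind}E_{\alpha_j}(\iota\circ u_j)\ \ge\ \sum_v\operatorname{ind}E(\iota\circ\omega_v)+2n-3\ \ge\ 4n-7 .
$$

For maps with equatorial image, this improves the gain $n-2$ of [GZ, Theorem 7.1] and extends it to all bubble trees.

### 1.4. Outline of the proofs

After division by $\alpha-1$, the Hopf differential develops a double pole with positive coefficient on every neck. For the target $\mathbb S^2$ it is the product of the holomorphic and antiholomorphic derivatives, as in the zero count of Eells and Wood [EW]. We show that the two factors, normalized separately, have rational limits on all necks and constant components.

The orders of these limits direct the edges of the tree. Holomorphic components are sources and antiholomorphic components are sinks. Between a source and a sink lies a *wall*, a scale at which both derivatives have size $\sqrt{\alpha-1}$. Rotating one branch at a wall relative to the others lowers the energy, which gives the bound by $\mathfrak c$.

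Many bubbles of one orientation may lie behind a single wall. We detect them with inner variations along meromorphic vector fields, and then count zeros and poles over the tree.

Three ideas come from [GZ, Section 7], where they are used for a single neck: the sign of the neck Hamiltonian, the cutting of rotational Jacobi fields, and the resulting exact orthogonality. Pohozaev identities on necks appear in Li–Wang [LW]. The study of harmonic limits on necks and constant components follows Yin [Y1, Y2]. For almost harmonic maps, the interaction of oppositely oriented bubbles was studied by Topping [To] and Rupflin [Ru].

### 1.5. Organization of the paper

Section 2 determines the limits of the Hopf differential. Section 3 directs the tree and locates the walls. Section 4 constructs the rotational variations, and Section 5 the inner variations. Section 6 completes the proofs.

## 2. Bubble trees and the Hopf differential

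In this section, we fix notation and describe the Hopf differential at the scales where the map tends to a constant.

From now on $u=u_j$ is a sequence as in Theorem 1.2. We usually omit $j$. All limits refer to $j\to\infty$, and constants do not depend on $j$. Since we seek lower bounds for lower limits, we pass to subsequences freely. In particular, we may assume that the Morse index is a finite constant $\mathfrak i$.

### 2.1. Second variation and stress tensor

Write $\varepsilon=\alpha-1$, $s=|du|^2$ and $a=(\kappa+s)^\varepsilon$. The equation is
$$
-\operatorname{div}(a\nabla u)=a\,s\,u ,\tag{2.1}
$$
and the Hessian on $W^{1,2}$ fields $V\perp u$ is
$$
H(V,V)=\alpha\int a\big(|dV|^2-s|V|^2\big)+2\alpha\varepsilon\int\frac a{\kappa+s}\langle du,dV\rangle^2 .\tag{2.2}
$$
The polarization of the last term is bounded by $2\alpha\varepsilon\int a|dV_1||dV_2|$. By symmetry, the kernel of $H$ contains $\xi\times u$ for $\xi\in\mathbb R^3$, and $du(K)$ for every Killing field $K$ of the domain. Since $\operatorname{div}(a\,u\times\nabla u)=0$, every circle in the domain satisfies
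$$
\oint a\,u\times\partial_\nu u=0 .\tag{2.3}
$$

The tensor $T=\alpha a\,u^*g-\frac12((\kappa+s)^\alpha-\kappa^\alpha)g$ is divergence free [GZ, Section 4.1]. Its trace is
$$
\Omega(s)=\alpha\varepsilon\int_0^s t(\kappa+t)^{\alpha-2}\,dt .\tag{2.4}
$$

We use conformal charts in which $g=\sigma^2|d\zeta|^2$ with $D\log\sigma$ locally bounded, where $D$ is the flat derivative. Expanding (2.1) gives
$$
\big|\Delta u+|Du|^2u\big|\le C\varepsilon\,(|D^2u|+|Du|).\tag{2.5}
$$
Where the energy is small, the estimate of [SU, Section 3] bounds $\|Du\|_{W^{1,4}}$ by $C\|Du\|_{L^2}$ on a slightly larger set.

### 2.2. The bubble tree

Identify the domain with $\widehat{\mathbb C}$ by stereographic projection from a point where energy does not concentrate. We use the compactness theorem of [SU] with the energy identity and no-neck theorem of Li and Zhu [LZ, Theorem 1.1]; see also [GZ, Theorem 5.1]. As in [Pa], constant components are inserted at the scales where bubbles separate.

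**Theorem 2.1.** *Along a subsequence, there is a finite rooted tree with a chart $z=x^v+r^v\zeta$ at each vertex $v$, where $x^v=0$ and $r^v=1$ at the root, such that the following hold.*

1. *If $v'$ is a child of $v$, then $r^{v'}/r^v\to0$ and $(x^{v'}-x^v)/r^v$ converges in $\mathbb C$. Distinct children give distinct limits. These limits, together with $\infty$ if $v$ is not the root, are the* nodes *of $v$. Their complement in $\widehat{\mathbb C}$ is denoted by $\Sigma_v$.*
2. *In the chart of $v$, the maps converge in $C^1_{\rm loc}(\Sigma_v)$ to a harmonic sphere $\omega_v$. It is nonconstant if $v$ has no children and is not the root.*
3. *For the edge $e$ joining $v$ to its child $v'$, the energy and oscillation of $u$ on*
$$\mathcal N_e(R)=\{Rr^{v'}\le|z-x^{v'}|\le r^v/R\}$$
*tend to zero as $j\to\infty$ and then $R\to\infty$.*

*If there is no edge, the convergence is smooth on $\mathbb S^2$.*

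We label the nodes of $v$ by the edges at $v$. The local coordinate at a node $\zeta_e$ is $y=\zeta-\zeta_e$, or $y=1/\zeta$ if $\zeta_e=\infty$.

A vertex with constant $\omega_v$ is a *ghost*. A *neck scale* of $e$ is a chart $z=x^{v'}+r\zeta$ with $r^{v'}\ll r\ll r^v$. It has $\Sigma=\mathbb C\setminus\{0\}$ and two nodes, both labelled $e$. Ghost charts and neck scales are called *flat scales*. At a flat scale, $Du\to0$ in $W^{1,4}_{\rm loc}(\Sigma)$.

### 2.3. Double poles

Define a quadratic differential and a measure by
$$
\psi=\frac{4\alpha a}{\varepsilon}\langle u_z,u_z\rangle\,dz^2,\qquad \mu=\frac{\Omega(s)}{\varepsilon}\,dA .
$$
We use the same letters for their coefficients in a chart.

**Proposition 2.2.** *There are numbers $m_e>0$, one for each edge, with the following properties. At every flat scale, $\mu$ converges weakly on $\mathbb C$ to the sum of the point masses $m_e$ at the finite nodes. Moreover, $\psi$ converges locally uniformly on $\Sigma$ to a holomorphic quadratic differential $\psi_\infty$ satisfying*
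$$
\psi_\infty=\Big(\frac{m_e}\pi+O(y)\Big)\frac{dy^2}{y^2}\qquad\text{at each node }e.\tag{2.6}
$$
*Finally, $a\to1$ uniformly on $\mathbb S^2$.*

*Proof.* Let $r_*$ be the smallest of the scales $r^v$. Theorem 2.1 and the small energy estimate give $|du|\le C/r_*$. The bubble at that scale contributes at least $c\,r_*^{-2\varepsilon}$ to $E_\alpha$. Hence $\kappa^\varepsilon\le a\le C$. It follows from (2.4) that
$$
0\le\mu\le C|Du|^2,\qquad |D\mu|\le C\big(|Du|^2+|Du||D^2u|\big),
$$
and that $\mu\ge c|Du|^2$ where $s\ge\kappa$.

Thus $\mu$ has bounded mass, and the necks carry no mass in the limit. At flat scales, $\mu\to0$ in $W^{1,4}_{\rm loc}(\Sigma)$. Let $m_e$ be the limiting mass inside the middle circle of $\mathcal N_e$. It is positive because that circle encloses a bubble. This proves the assertion about $\mu$.

The equation $\operatorname{div}T=0$ reads $\partial_{\bar z}\psi=-\partial_z\mu+\beta\mu$, where $\beta=\partial_z\log\sigma^2$ is bounded on $\mathbb C$. Since $\psi$ and $\mu$ are $O(|z|^{-4})$ at infinity,
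$$
\pi\psi(z)={\rm p.v.}\!\int_{\mathbb C}\frac{d\mu(z')}{(z-z')^2}+\int_{\mathbb C}\frac{\beta(z')\,d\mu(z')}{z-z'} .
$$
In a chart of scale $r$, the first term keeps its form and the second acquires a factor $r$. The part of $\mu$ near the evaluation point contributes $o(1)$, because its density tends to zero in $C^{0,1/2}$. The remaining part is handled by weak convergence and the mass bound.

At a flat scale other than the root we obtain
$$
\pi\psi_\infty=\sum_{\zeta_e\neq\infty}\frac{m_e}{(\zeta-\zeta_e)^2}.
$$
The sum of these masses is the mass of the node $\infty$, so (2.6) holds there too. At a constant root, simple poles are added at the nodes. In that case the convergence extends across $\infty$, with holomorphic limit, since $\bar\partial\psi\to0$ in $L^4$ in the coordinate $1/z$.

Because (2.6) holds at every neck scale, for all large $R$ and then all large $j$ we have
$$
|\pi(z-x^{v'})^2\psi-m_e|\le m_e/2\qquad\text{on }\mathcal N_e(R).\tag{2.7}
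$$
The energy on this neck is therefore at least $c\varepsilon\log(r^v/(R^2r^{v'}))$, with $c$ independent of $R$. Theorem 2.1(3) gives $\varepsilon\log r_*\to0$, and hence $a\to1$. ∎

If the root is a ghost, its differential $\psi_\infty$ does not depend on the stereographic coordinate. We choose that coordinate so that $\infty$ is not a zero of $\psi_\infty$.

## 3. The directed bubble tree

In this section, we separate the two factors of the Hopf differential and use their orders to direct the edges.

### 3.1. Rational limits of the derivatives

At a flat scale, $u$ tends to a point $\xi$. Let $w$ be an oriented stereographic coordinate centred at $\xi$, in which the target metric is $\lambda|dw|^2$ with $\lambda=(1+|w|^2/4)^{-2}$. Write $d(w\circ u)=A+\overline B$, where $A$ and $B$ are $(1,0)$-forms. Then
$$
AB=\frac{\varepsilon\psi}{4\alpha a\lambda}.\tag{3.1}
$$

**Proposition 3.1.** *At every flat scale there are positive numbers $\delta,\delta'\to0$, with $\delta\delta'=\varepsilon$, such that along a subsequence*
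$$
A/\delta\to\mathsf A,\qquad B/\delta'\to\mathsf B\qquad\text{in }W^{1,4}_{\rm loc}(\Sigma).
$$
*The limits are meromorphic on $\widehat{\mathbb C}$ and holomorphic on $\Sigma$, and $4\mathsf A\mathsf B=\psi_\infty$.*

*Proof.* We use a form of the Bers–Vekua similarity principle that is uniform over degenerating domains.

*Step 1: the region.* Delete the nonconstant vertices from the tree, keeping their open edges, and take the component containing the given scale. Its necks $\mathcal N_e(R)$ and the regions of its ghosts form a domain $U$. Each boundary circle of $U$ converges to a circle $|y|=1/R$ in the chart of an adjacent nonconstant vertex.

Fix $R$ so large that $|w\circ u|\le1$ on $U$ and that (2.7) and the small energy estimate hold up to $\partial U$. We also require that the adjacent components have no branch points in $0<|y|\le1/R$.

Cover $U$ by cylinder pieces of unit length on the necks and finitely many fixed charts on the ghosts. On each piece, (2.5) and (3.1) give
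$$
|\bar\partial A|=|\bar\partial B|\le C|A||B|+C\varepsilon(|D^2u|+|Du|),\qquad\text{so}\qquad \|\bar\partial A\|_{L^4}\le C\varepsilon .\tag{3.2}
$$
Away from the zeros of the differentials $\psi_\infty$ of the ghosts, $|A||B|\ge c\varepsilon$. There we obtain
$$
\|\bar\partial A/A\|_{L^4}\le C\sup|B| .\tag{3.3}
$$
The right side is bounded, and it tends to zero at flat scales.

*Step 2: the zeros.* About each zero of a $\psi_\infty$, take a small disc $\mathcal D$ in the ghost chart. Subtract from $A$ the Cauchy transform of $\mathbf 1_{2\mathcal D}\bar\partial A$, multiplied by a cutoff supported in $2\mathcal D$ and equal to $1$ on $\mathcal D$. The resulting form $\tilde A$ is holomorphic on $\mathcal D$, and $\|\tilde A-A\|_{W^{1,4}}\le C\varepsilon$.

On $2\mathcal D\setminus\frac12\mathcal D$ we have $|A|\ge c\varepsilon/|B|\gg\varepsilon$. Thus $\tilde A/A\to1$ there, and $\tilde A$ satisfies (3.3). The same construction applies to $B$. The winding numbers of $A$ and $B$ on $\partial\mathcal D$ are therefore nonnegative, and their sum is the order of the zero of $\psi_\infty$. Hence $\tilde A$ has a bounded number of zeros $c_i$ in $U$.

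*Step 3: factorization.* On each boundary circle of $U$, one of $A,B$ converges to a nowhere vanishing form. By (2.7) and (3.1), a continuous branch of the logarithm of either form has bounded oscillation along that circle.

Let $x_l$ be the centres of the inner boundary circles, and let $n_l$ be the winding numbers of $A$ on them. These integers are bounded. In the coordinate $z$, write
$$
\tilde A=Pe^{\varphi}\,dz,\qquad P=\prod_l(z-x_l)^{n_l}\prod_i(z-c_i).
$$
Then $\varphi$ is single valued on $U$ and has bounded oscillation on each boundary circle. If $\infty\in U$, then $\varphi$ is continuous there, since the form $\tilde A$ does not vanish at $\infty$.

Put $\ell(z)=\min_l|z-x_l|$, which is comparable to the local scale on each neck and ghost. By (3.3),
$$
\Big(\ell(z)^{-2}\int_{U\cap B(z,\ell(z)/2)}|\bar\partial\varphi|^4\Big)^{1/4}\le\frac C{\ell(z)} .\tag{3.4}
$$
Near $\infty$, this follows from (3.3) in the coordinate $1/z$.

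Suppose that $B(z_0,\ell_0/2)\subset U$, where $\ell_0=\ell(z_0)$. Apply the Cauchy–Pompeiu formula on $U$ to $\varphi(z)-\varphi(z_0)$, for $|z-z_0|\le\ell_0/4$. Outside $B(z_0,\ell_0/2)$, the kernel is at most $C\ell_0|z'-z_0|^{-2}$. Constants on a boundary circle do not contribute, so the boundary terms are bounded. The integral over $B(z_0,\ell_0/2)$ is bounded by Hölder's inequality. By (3.4), the remaining integral is at most
$$
C\sum_l\int_{|z'-z_0|>\ell_0/4}\frac{\ell_0\,dA(z')}{|z'-x_l|\,|z'-z_0|^2}\le C .
$$
Thus $\varphi$ has uniformly bounded oscillation on $B(z_0,\ell_0/4)$.

*Step 4: the limit.* At the given flat scale, $\varphi$ converges modulo constants to a holomorphic function on $\Sigma\cap\mathbb C$. By Step 3, the limit grows at most logarithmically at the punctures, so it is constant.

The rational functions $P$ have bounded degree. After normalization they subconverge to a nonzero rational function. This gives $\delta$ with $\tilde A/\delta\to\mathsf A$. Since $B\to0$ and $|A||B|\ge c\varepsilon$ on an open set, we have $\varepsilon=o(\delta)$. Now (3.2) gives $A/\delta\to\mathsf A$ in $W^{1,4}_{\rm loc}(\Sigma)$, with holomorphic limit, including at $\infty$ when the scale is the root.

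The same argument applies to $B$. By (3.1), the normalizations can be chosen with $\delta\delta'=\varepsilon$. ∎

### 3.2. Sources, sinks and walls

By (2.7), neither $A$ nor $B$ vanishes on a neck. For a node $e$ of $v$, let $k(v,e)-1$ be the winding number of $A/dy$ around that neck. The winding number of $B/dy$ is then $-k(v,e)-1$. If $e$ joins $v$ and $v'$, the local coordinates at its ends are related by an inversion, so $k(v',e)=-k(v,e)$.

Set $k_e=|k(v,e)|$, and direct $e$ away from $v$ when $k(v,e)>0$.

**Lemma 3.2.** *Every $k_e$ is nonzero. All edges at a nonconstant holomorphic component are outgoing, and all edges at a nonconstant antiholomorphic component are incoming. Every ghost has edges of both kinds. Consequently, components of both orientations occur.*

*Proof.* Suppose that $k_e=0$, and use cylinder coordinates $(t,\theta)$ at a neck scale. After division by $\max\{\delta,\delta'\}$, the coefficients of $A$ and $B$ converge to constants $A_0,B_0$, not both zero. Periodicity of $u$ gives $A_0-\overline{B_0}=0$, while (2.3) gives $A_0+\overline{B_0}=0$. This is a contradiction.

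At a nonconstant holomorphic component, $A$ converges to a nonzero form that is holomorphic at the node. Hence $k(v,e)\ge1$. The antiholomorphic case follows by using $B$.

At a ghost, the argument principle gives
$$
(\operatorname{ord}\mathsf A,\operatorname{ord}\mathsf B)=
\begin{cases}(-k_e-1,\ k_e-1)&\text{at an incoming node},\\ (k_e-1,\ -k_e-1)&\text{at an outgoing node}.\end{cases}\tag{3.5}
$$
A nonzero meromorphic $1$-form on $\widehat{\mathbb C}$ has a pole, so both cases occur. A maximal directed path therefore starts at a holomorphic component and ends at an antiholomorphic one. ∎

Call a ghost *positive* if $\delta/\sqrt\varepsilon\to\infty$, *negative* if $\delta/\sqrt\varepsilon\to0$, and a *wall* if this ratio has a finite positive limit. A nonconstant vertex is positive if it is holomorphic, and negative otherwise.

**Lemma 3.3.** *After some edges are subdivided by neck scales, every edge goes from a positive vertex to a positive vertex or a wall, or from a wall or a negative vertex to a negative vertex.*

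*Proof.* On the neck of $e$, let $M(t)$ be the maximum of $|A|/\sqrt\varepsilon$ on the circle at position $t$, in the cylinder metric. Let $t$ increase in the direction of $e$.

By Proposition 3.1, $M(t+1)/M(t)\to\exp(-k_e)$ at every neck scale. Hence $M(t+1)\le M(t)/2$ outside a bounded distance from the ends. At a large fixed distance from an end, $M$ tends to $\infty$, to a positive number, or to $0$, according as the vertex is positive, a wall, or negative.

This leaves only the listed edges and edges from a positive to a negative vertex. On an edge of the last kind, choose $t_j$ with $M(t_j)=1$. Its distance from both ends tends to infinity. Insert the corresponding neck scale as a ghost; it is a wall. ∎

Subdivision changes neither $N$ nor $\mathfrak c$. Let $p_v$ and $q_v$ be the numbers of incoming and outgoing edges at $v$. Removing all edges that enter walls separates the positive vertices from the others. Therefore
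$$
1\le\mathfrak c\le\sum_{\text{walls}}p_v .\tag{3.6}
$$
A reflection of the target exchanges $A$ and $B$, reverses all edges, and preserves the Morse index.

## 4. Negative variations at the walls

In this section, we rotate the branches at a wall independently of one another. A *core* of a ghost $v$ is the complement of small fixed discs about its nodes, viewed as a subset of the domain. The complementary discs are its *legs*.

### 4.1. The limiting quadratic form

At a wall, take $\delta=\delta'=\sqrt\varepsilon$. Let $\xi_j\to\xi$ be the value of $u$ at a fixed point of $\Sigma_v$, and identify $\xi^\perp$ with $\mathbb C$ by $dw$. Proposition 3.1 gives
$$
\frac{u-\xi_j}{\sqrt\varepsilon}\to W\quad\text{in }W^{2,4}_{\rm loc}(\Sigma_v),\qquad dW=\mathsf A+\overline{\mathsf B}.
$$
At each node only one of $\mathsf A,\mathsf B$ has a pole. Since $W$ is single valued, all residues vanish. Thus $W=h^++\overline{h^-}$, where $h^\pm$ are rational, $dh^+=\mathsf A$ and $dh^-=\mathsf B$.

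At an incoming node, $h^+\sim c_+y^{-k_e}$ and $h^--h^-(0)\sim c_-y^{k_e}$. Equation (2.6) gives
$$
c_+c_-=-\frac{m_e}{4\pi k_e^2},\qquad\text{hence}\qquad \operatorname{Res}_e(h^-dh^+)=\frac{m_e}{4\pi k_e}.\tag{4.1}
$$

For small $\rho>0$, choose a logarithmic cutoff $\chi\in C_c^\infty(\Sigma_v;[0,1])$ with $\chi=1$ outside the discs $|y|<\rho$ and $\int|D\chi|^2\le\rho$. Choose $\eta\in C^\infty_c(\Sigma_v)$ equal to $1$ near $\operatorname{supp}\chi$.

**Lemma 4.1.** *Let $Z$ be harmonic on $\Sigma_v$. For each node $e$, let $Z_e$ be harmonic in a punctured neighbourhood of the node, with $U_e=Z-Z_e$ regular at the node. Suppose that fields $V$ along $u$ satisfy*
$$
V/\sqrt\varepsilon\to Z_\chi:=\chi Z+(1-\chi)Z_e\quad\text{in }W^{1,2}_{\rm loc}(\Sigma_v),\qquad H(V,(1-\eta)V)=o(\varepsilon).
$$
*Then $\lim\varepsilon^{-1}H(V,V)=Q+O(\rho)$, where*
$$
Q=\sum_e\oint_{|y|=\rho}\big(\langle U_e,\partial_rZ_e\rangle-\langle Z_e,\partial_rU_e\rangle\big)
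$$
*does not depend on $\rho$.*

*Proof.* On $\operatorname{supp}\eta$ we have $a\to1$ and $Du\to0$. By (2.2),
$$
\varepsilon^{-1}H(V,\eta V)\to\int\langle DZ_\chi,D(\eta Z_\chi)\rangle=-\sum_e\int_{|y|<\rho}\langle\Delta(\chi U_e),Z_e+\chi U_e\rangle .
$$
By Green's formula this equals
$$
Q+\sum_e\Big(\int_{|y|<\rho}|D(\chi U_e)|^2-\oint_{|y|=\rho}\langle U_e,\partial_rU_e\rangle\Big)=Q+O(\rho).
$$
Green's formula also shows that $Q$ is independent of $\rho$. ∎

Suppose that $Z_e-F$ is regular for a meromorphic function $F$, and that $U_e=F_1+\overline G$ with $F_1,G$ holomorphic. Comparison of Fourier modes shows that the node contributes
$$
4\pi\operatorname{Re}\operatorname{Res}_e(G\,dF)\tag{4.2}
$$
to $Q$. Conjugating both $Z_e$ and $U_e$ leaves the contribution unchanged.

### 4.2. Rotational variations and exact orthogonality

**Proposition 4.2.** *We have $\sum_{\rm walls}p_v\le\mathfrak i$ and $\sum_{\rm walls}q_v\le\mathfrak i$.*

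*Proof.* At a wall, choose real numbers $\tau_e$ for the incoming nodes, and set $\tau_e=0$ for the outgoing nodes. Let $h_e^+$ be the principal part of $h^+$ at $e$, and put
$$
Z=i\sum_e\tau_eh^+_e,\qquad Z_e=i\tau_eW,\qquad V=\sqrt\varepsilon\,(\chi Z)^\top+(1-\chi)\,\tau_e\,\xi_j\times u .
$$
Here $\top$ is projection onto $u^\perp$, and the last term is used on the whole leg of $e$.

On each component of the support of $1-\eta$, the field $V$ agrees with an element of $\ker H$. Hence $H(V,(1-\eta)V)=0$, and Lemma 4.1 applies. In (4.2) we have $F=i\tau_eh^+$ and $G=i\tau_eh^-$. By (4.1),
$$
Q=-\sum_{e\ \rm incoming}\frac{m_e}{k_e}\,\tau_e^2 .
$$
For small fixed $\rho$ and large $j$, we obtain a negative subspace of dimension $p_v$.

Let $V_1,V_2$ belong to distinct walls. Let $L_1$ be the leg of the first wall that contains the core of the second, and define $L_2$ symmetrically. Take the cores large enough that $V_i$ agrees on $L_i$ with some $J_i\in\ker H$. Then $V_1-J_1$ and $V_2-J_2$ have disjoint supports, so
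$$
H(V_1,V_2)=H(V_1-J_1,V_2-J_2)=0 .
$$
The negative subspaces therefore add. The second inequality follows by reflecting the target. ∎

Together with (3.6), this proves $\mathfrak i\ge\mathfrak c\ge1$.

## 5. Inner variations

In this section, we construct two further families of negative variations. The first bounds the orders $k_e$ at the walls. The second detects ghosts at which several branches of the same orientation meet.

### 5.1. Admissible fields

We identify a real vector field $Y$ with its complex coefficient, so that $du(Y)=AY+\overline{BY}$ in the coordinate $w$. Every smooth map satisfies $DE_\alpha[du(Y)]=\frac12\int\langle T,\mathcal L_Yg\rangle$. Differentiating this identity at the critical point $u$ in a direction $V$ gives
$$
H(du(Y),V)=\mathcal B(Y,V)+4\operatorname{Re}\int\dot T_{\zeta\zeta}[V]\,\partial_{\bar\zeta}Y,\qquad
\mathcal B(Y,V)=\int(\operatorname{div}Y)\,\Omega'(s)\langle du,dV\rangle\,dA .\tag{5.1}
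$$
Here $\dot T[V]$ is the variation of $T$. The integral containing it uses flat measure and is independent of the conformal chart.

Let $v$ be a ghost. Put $r=r^v$ and $\ell=\operatorname{dist}(\cdot,x^v)$. We call $V=du(Y)+\Gamma$ *admissible at $v$* if the following hold.

- The field $Y$ is smooth, and holomorphic outside a fixed core. The field $\Gamma$ is supported in that core and tends to zero in $W^{1,2}$ in the chart of $v$.
- We have $Y=K+Y'$, where $K$ is a Killing field, $|K|\le C(r+\ell)$, and $|\nabla^lY'|\le Cr^2(r+\ell)^{-1-l}$ for $l=0,1,2$.
- In the chart of $v$, the field $Y$ converges locally uniformly on $\mathbb C$ to a field vanishing at the finite nodes.

**Lemma 5.1.** *Let $V_i=du(Y_i)+\Gamma_i$ be admissible at $v_i$, for $i=1,2$. If $v_1=v_2$, then $\mathcal B(Y_1,V_2)=o(\varepsilon)$. If $v_1\ne v_2$, then $H(V_1,V_2)=o(\varepsilon)$.*

*Proof.* Put $f_i=\operatorname{div}Y_i$; these functions are bounded. Outside the core of $v_2$ we have $2\langle du,dV_2\rangle=Y_2s+f_2s$. On that core the energy tends to zero, and $\Omega'\le C\varepsilon$. Integration by parts therefore gives
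$$
2\mathcal B(Y_1,V_2)=\int f_1f_2\,(s\Omega'-\Omega)\,dA-\varepsilon\int Y_2f_1\,d\mu+o(\varepsilon).\tag{5.2}
$$
From (2.4),
$$
0\le s\Omega'-\Omega\le C\varepsilon\big(\log(1+s/\kappa)+\varepsilon s\big),
$$
and $\log(1+s/\kappa)$ is bounded in $L^2$. If $v_2$ is not the root, then $f_2\to0$ almost everywhere. If it is the root, then $s\to0$ almost everywhere. In both cases the first integral in (5.2) is $o(\varepsilon)$.

Suppose that $v_1=v_2$. Then $|Y_2f_1|\le Cr^2(r+\ell)^{-2}$ and $|Y_2f_1|\le C|Y_2|/r$. In the chart, $\mu$ concentrates at the finite nodes, where the limit of $Y_2$ vanishes. Hence $\int Y_2f_1\,d\mu\to0$, which proves the first assertion.

Suppose that $v_1\neq v_2$. Since $du(K)\in\ker H$, we may remove the Killing parts; the third admissibility condition will not be used. Label the vertices so that $r_2\le Cr_1$. Then either $r_2/r_1\to0$, or the distance between the centres divided by $r_1$ tends to infinity. In both cases
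$$
|Y_2f_1|\le\frac{Cr_2^2r_1^2}{(r_2+\ell_2)(r_1+\ell_1)^3}\to0\quad\text{uniformly},
$$
so $\mathcal B(Y_1,V_2)=o(\varepsilon)$.

On the core of $v_1$, the field $Y_2$ is holomorphic and tends to zero in $C^1$ in the chart of $v_1$. There
$$
\dot T_{\zeta\zeta}[V_2]=\tfrac\varepsilon4\mathcal L_{Y_2}\psi+O(\varepsilon^2),
$$
and $\psi$ is bounded. After an integration by parts, the second term in (5.1) for $H(du(Y_1),V_2)$ is also $o(\varepsilon)$. Finally, $H(\Gamma_1,V_2)=\mathcal B(Y_2,\Gamma_1)=o(\varepsilon)$. ∎

### 5.2. Walls of high order

For a wall $v$, put $b_v=\sum_{e\ \rm incoming}(k_e-1)$.

**Proposition 5.2.** *We have $\sum_{\rm walls}b_v\le\frac92\mathfrak i$.*

*Proof.* Let $D_+$ and $D_-$ be the divisors with multiplicities $\max\{k_e-2,0\}$ at the incoming and outgoing nodes, respectively. Take rational functions $F$ and $G$ with poles bounded by $D_+$ and $D_-$, and set $Z=F+\overline G$.

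At each node choose a polynomial field $X_e=O(y^3)\partial_y$, depending linearly on $(F,G)$, as follows. At an incoming node, require $F-\mathsf AX_e$ to be regular. At an outgoing node, require $G-\mathsf BX_e$ to be regular. This is possible by (3.5), and $X_e$ is holomorphic on the whole leg. Put
$$
Z_e=\mathsf AX_e+\overline{\mathsf BX_e},\qquad V=\sqrt\varepsilon\,(\chi Z)^\top+du\big((1-\chi)X_e\big).
$$
Both $V$ and $(1-\eta)V$ are admissible. By (5.1) and Lemma 5.1, $H(V,(1-\eta)V)=o(\varepsilon)$, so Lemma 4.1 applies.

The form $\mathsf BX_e\,dF$ is regular at an incoming node, and $\mathsf AX_e\,dG$ is regular at an outgoing node. Hence (4.2) and the residue theorem give
$$
Q=4\pi\operatorname{Re}\Big(\sum_{\rm in}\operatorname{Res}(G\,dF)+\sum_{\rm out}\operatorname{Res}(F\,dG)\Big)=-8\pi\operatorname{Re}\sum_{\rm out}\operatorname{Res}(G\,dF).
$$
This is the real part of a complex bilinear pairing of $F$ and $G$. Its index is twice the complex rank of that pairing.

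Modulo constants, $F$ ranges over a space of dimension $\deg D_+$. It lies in the kernel of the pairing exactly when $dF$ vanishes on $D_-$. Since $dF$ has at most $\deg D_++p_v$ poles, the kernel has dimension at most $\max\{0,\deg D_++p_v-1-\deg D_-\}$. The rank is therefore at least
$$
\min\{\deg D_+,\ \deg D_--p_v+1\}.
$$
Clearly $\deg D_+\ge b_v-p_v$. Counting zeros and poles of $\mathsf B$ gives $b_v\le\sum_{\rm out}(k_e+1)-2$, so $\deg D_-\ge b_v-3q_v$. The rank is thus at least $b_v-p_v-3q_v$.

By Lemma 5.1, the mixed terms between different walls are $o(\varepsilon)$, so their negative subspaces add. We obtain
$$
2\sum_{\rm walls}(b_v-p_v-3q_v)\le\mathfrak i .
$$
Proposition 4.2 completes the proof. ∎

### 5.3. Positive ghosts

At a positive ghost, $\delta^2\gg\varepsilon$, so Lemma 4.1 is not accurate enough. We use variations that are almost holomorphic on the core. Let $n_v$ be the number of zeros of $\mathsf B$ in $\Sigma_v$, counted with multiplicity.

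**Proposition 5.3.** *We have $\sum_{\text{positive ghosts}}(p_v-1-2n_v)\le\mathfrak i$.*

*Proof.* *Step 1: the vector fields.* Choose real numbers $\tau_e$ at the incoming nodes with $\sum m_e\tau_e=0$. Let $\vartheta$ be the meromorphic $1$-form whose only poles are simple ones at these nodes, with residues $im_e\tau_e/\pi$. Require $\vartheta/\mathsf B$ to be holomorphic on $\Sigma_v$. This leaves a real parameter space of dimension at least $p_v-1-2n_v$.

The meromorphic vector field $X=\vartheta/\psi_\infty$ satisfies
$$
X=(i\tau_ey+O(y^2))\,\partial_y\tag{5.3}
$$
at each node, with $\tau_e=0$ at outgoing nodes. Moreover, $\mathsf AX=\vartheta/(4\mathsf B)$ is holomorphic on $\Sigma_v$.

Write $X$ as a polynomial divided by the monic polynomial whose roots are the zeros of $\mathsf A$ in $\Sigma_v$. Replace those roots by the nearby zeros of $\tilde A$ from the proof of Proposition 3.1. If $v$ is the root, call the resulting field $X_j$.

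If $v$ is not the root, (5.3) shows that the polynomial part of $X$ is a Euclidean Killing field. In this case, keep only the polar part of the modified field. Add to it a Killing field of $\mathbb S^2$ that converges in the chart to the polynomial part of $X$, and call the sum $X_j$.

In both cases $X_j\to X$, and $\tilde AX_j/\delta\to\mathsf AX$ in $W^{1,4}_{\rm loc}(\Sigma_v)$. All choices can be made linear in $(\tau_e)$.

Choose $\chi$ as in Subsection 4.1, with $\rho$ so small that $\chi=1$ on the correction discs $2\mathcal D$. Define
$$
Y=(1-\chi)X_j,\qquad\Gamma=\chi\tilde AX_j,\qquad V=du(Y)+\Gamma .
$$
Then $V$ is admissible, and on the core $V=\tilde AX_j+(1-\chi)\overline{BX_j}$.

Put $F=\mathsf AX$ and $G=(1-\chi)\mathsf BX$, and let $\nabla$ be the pullback connection. Its $\bar\zeta$-coefficient is $O(|B|)$. By (3.2) and $\varepsilon\ll\delta'\ll\delta$, we have in $L^2$ on the core
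$$
\nabla_\zeta V=\delta F_\zeta+o(\delta),\qquad
\overline{\nabla_{\bar\zeta}V}=\delta'G_\zeta+o(\delta'),\qquad
\nabla_{\bar\zeta}\Gamma=\delta\chi_{\bar\zeta}F+o(\delta).\tag{5.4}
$$

*Step 2: the term $H(du(Y),V)$.* Varying $T_{\zeta\zeta}=\alpha a\lambda AB$ gives
$$
\dot T_{\zeta\zeta}[V]=\alpha a\lambda\big(B\nabla_\zeta V+A\overline{\nabla_{\bar\zeta}V}\big)+O(\varepsilon|Du||\nabla V|).
$$
By (5.1), Lemma 5.1 and (5.4),
$$
H(du(Y),V)=-4\varepsilon\operatorname{Re}\int\chi_{\bar\zeta}\big(\mathsf BX\,F_\zeta+FG_\zeta\big)+o(\varepsilon).\tag{5.5}
$$

*Step 3: the term $H(\Gamma,V)$.* The last term of (2.2) contributes $O(\varepsilon\delta^2)$. The first contributes
$$
\alpha\int a\big(\langle\nabla\Gamma,\nabla V\rangle-\mathcal R\big),\qquad
\mathcal R=|Du|^2\langle\Gamma,V\rangle-\sum_l\langle\Gamma,D_lu\rangle\langle V,D_lu\rangle .
$$

Let $\bar a$ and $\bar s$ be the maxima of $a$ and $s$ on $\operatorname{supp}\chi$. Then $0\le1-a/\bar a\le\varepsilon\log(\bar s/s)$. Hence $(\bar a-a)|Du|^2\le C\varepsilon\delta^2$ on $\operatorname{supp}\chi$.

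Where $0<\chi<1$, the gradient $|Du|$ is comparable to $\delta$, so $\bar a-a\le C\varepsilon$. Where $\chi=1$, we have $\Gamma=V$, so $(a-\bar a)\langle\nabla\Gamma,\nabla V\rangle\le0$. Dropping this nonpositive term yields
$$
H(\Gamma,V)\le\alpha\bar a\int\big(\langle\nabla\Gamma,\nabla V\rangle-\mathcal R\big)+O(\varepsilon\delta^2).
$$

Since $\Gamma$ has compact support, the Bochner–Kodaira identity gives
$$
\int\langle\nabla\Gamma,\nabla V\rangle=4\int\langle\nabla_{\bar\zeta}\Gamma,\nabla_{\bar\zeta}V\rangle+\int\lambda(|A|^2-|B|^2)\langle\Gamma,V\rangle .
$$
On the other hand,
$$
\mathcal R=\lambda(|A|^2+|B|^2)\langle\Gamma,V\rangle+O(|A||B||\Gamma||V|).
$$
The terms containing $|A|^2$ cancel, and the other curvature terms are $O(\varepsilon\delta^2)$. By (5.4),
$$
H(\Gamma,V)\le4\varepsilon\operatorname{Re}\int\chi_{\bar\zeta}FG_\zeta+o(\varepsilon).\tag{5.6}
$$

*Step 4: the sign.* Add (5.5) and (5.6) and apply Stokes' theorem. Using (2.6), (3.5) and (5.3), we find
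$$
\varepsilon^{-1}H(V,V)\le-4\pi\sum_e\operatorname{Re}\operatorname{Res}_e\big(\mathsf BX\,d(\mathsf AX)\big)+o(1)=-\sum_{e\ \rm incoming}k_em_e\tau_e^2+o(1).
$$
By linearity, the error is uniform for bounded $(\tau_e)$. Lemma 5.1 shows that the negative subspaces of different ghosts add. ∎

## 6. Completion of the proofs

### 6.1. The number of bubbles

*Proof of Theorem 1.2.* Lemma 3.2, inequality (3.6) and Proposition 4.2 give $\mathfrak i\ge\mathfrak c\ge1$. It remains to bound $N$.

The positive vertices span a forest, say with $c$ components. By Lemma 3.3, the edges joining this forest to the rest of the tree are exactly those entering walls. Their number $t$ is at most $\mathfrak i$, by Proposition 4.2.

Let $N^+$ be the number of nonconstant holomorphic components, and let $\sum'$ denote summation over positive ghosts. Every edge inside the forest ends at a positive ghost. Counting these edges first by their heads and then by their tails gives
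$$
N^+=c+\sum\nolimits'(p_v-1),\qquad\sum_{v\ \rm positive}(q_v-1)=t-c .
$$
Every term in the last sum is nonnegative.

Since $\mathsf B$ has degree $-2$, equation (3.5) gives
$$
n_v=\sum_{\rm out}(k_e-1)-\sum_{\rm in}(k_e-1)+2(q_v-1).
$$
Sum this over the positive ghosts. Edges between two such ghosts cancel, and edges from nonconstant components contribute nonpositively. Thus
$$
\sum\nolimits'n_v\le\sum_{\rm walls}b_v+2(t-c).
$$
Propositions 5.2 and 5.3 now yield
$$
N^+\le c+\mathfrak i+2\sum_{\rm walls}b_v+4(t-c)\le\mathfrak i+9\mathfrak i+4\mathfrak i=14\,\mathfrak i .
$$
Reflecting the target gives the same bound for the antiholomorphic components. Hence $N\le28\,\mathfrak i$. ∎

### 6.2. Equatorial inclusions

*Proof of Corollary 1.3.* Let $I_\alpha(u)$ be the index of the scalar form $\alpha\int a(|d\phi|^2-s\phi^2)$. By [GZ, Proposition 2.3], which also holds at $\alpha=1$,
$$
\operatorname{ind}E_\alpha(\iota\circ u)=\operatorname{ind}E_\alpha(u)+(n-2)I_\alpha(u).
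$$
Each $\omega_v$ is stable in $\mathbb S^2$, and $I_1(\omega_v)\ge1$ when $\omega_v$ is nonconstant. Theorem 1.2 gives at least two nonconstant components and $\operatorname{ind}E_\alpha(u)\ge1$. It therefore suffices to prove $I_\alpha(u)\ge\sum_vI_1(\omega_v)+2$.

Fix a wall and $b\in\xi^\perp$, and let $b_j$ be the projection of $b$ onto $\xi_j^\perp$. Put $Z=\langle h^+,b\rangle$. Define
$$
\phi=\sqrt\varepsilon\,\chi Z+(1-\chi)\langle u,b_j\rangle,
$$
where the second term is used only on incoming legs. By (2.1), the function $\langle u,b_j\rangle$ lies in the kernel of the scalar form.

The proof of Lemma 4.1 applies, with $Z_e=\langle W,b\rangle$ at incoming nodes and $Z_e=0$ at outgoing nodes. At an incoming node only the Fourier mode $k_e$ contributes, and (4.1) gives
$$
Q=\sum_{\rm in}2\pi k_e|b|^2\operatorname{Re}(c_+c_-)=-\frac{|b|^2}2\sum_{\rm in}\frac{m_e}{k_e}.
$$
This supplies two negative directions.

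Points have zero capacity, so each $\omega_v$ has a negative subspace of dimension $I_1(\omega_v)$ in $C_c^\infty(\Sigma_v)$. Since $a\to1$, these subspaces remain negative when transplanted to $u$. Their supports are mutually disjoint, and on each support $\phi$ agrees with an element of the kernel. All the subspaces are therefore orthogonal for the scalar form, which proves the claim. ∎

### 6.3. Rigidity and sharpness

*Proof of Theorem 1.1.* By Theorem 1.2, a stable sequence has no bubbles. Theorem 2.1 then gives smooth subconvergence to a harmonic map $\mathbb S^2\to\mathbb S^2$, which is holomorphic or antiholomorphic. This proves (1).

If (2) fails, choose counterexamples $u_j$ of a fixed degree with $\alpha_j\searrow1$, and apply (1).

In degree $0$, the limit is a constant $\xi$, so $\langle u_j,\xi\rangle>0$ for large $j$. Integrating (2.1) gives $\int a\,s\,\langle u_j,\xi\rangle=0$. Hence $u_j$ is constant.

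In degree $\pm1$, the limit is a conformal diffeomorphism, so $u_j$ is a diffeomorphism for large $j$. Every $\alpha$-harmonic diffeomorphism of the round $2$-sphere is orthogonal [GZ, Theorem 1.5]. Both conclusions contradict the choice of $u_j$.

Finally, $\pi_3(\mathbb S^2)\ne0$. The one-parameter min–max construction of Micallef and Moore [MM] therefore gives, for $\alpha$ near $1$, nonconstant $\alpha$-harmonic maps of degree $0$ with uniformly bounded energy and index at most $1$. By (2), their index is exactly $1$. ∎

## References

[DRS] F. Da Lio, T. Rivière and D. Schlagenhauf, *Morse index stability for sequences of Sacks–Uhlenbeck maps into a sphere*, arXiv:2502.09600.

[EW] J. Eells and J. C. Wood, *Restrictions on harmonic maps of surfaces*, Topology 15 (1976).

[GZ] R. Gao and M. Zhu, *Spectral and convex geometry of $\alpha$-harmonic maps and sharp Morse index rigidity*, arXiv:2611.00642.

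[LMM1] T. Lamm, A. Malchiodi and M. Micallef, *Limits of $\alpha$-harmonic maps*, J. Differential Geom. 116 (2020).

[LMM2] T. Lamm, A. Malchiodi and M. Micallef, *A gap theorem for $\alpha$-harmonic maps between two-spheres*, Anal. PDE 14 (2021); arXiv:1903.10217.

[LW] Y. Li and Y. Wang, *A weak energy identity and the length of necks for a sequence of Sacks–Uhlenbeck $\alpha$-harmonic maps*, Adv. Math. 225 (2010).

[LZ] J. Li and X. Zhu, *Energy identity and necklessness for a sequence of Sacks–Uhlenbeck maps to a sphere*, Ann. Inst. H. Poincaré Anal. Non Linéaire 36 (2019).

[MM] M. Micallef and J. D. Moore, *Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes*, Ann. of Math. 127 (1988).

[MR] J. D. Moore and R. Ream, *Minimal two-spheres of low index in manifolds with positive complex sectional curvature*, Math. Z. 291 (2019); arXiv:1409.3872.

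[Pa] T. H. Parker, *Bubble tree convergence for harmonic maps*, J. Differential Geom. 44 (1996).

[Ru] M. Rupflin, *Low energy levels of harmonic maps into analytic manifolds*, arXiv:2303.00389.

[SU] J. Sacks and K. Uhlenbeck, *The existence of minimal immersions of 2-spheres*, Ann. of Math. 113 (1981).

[To] P. Topping, *Repulsion and quantization in almost-harmonic maps, and asymptotics of the harmonic map flow*, Ann. of Math. 159 (2004).

[Y1] H. Yin, *Higher order neck analysis of harmonic maps and its applications*, arXiv:1904.07354.

[Y2] H. Yin, *Generalized neck analysis of harmonic maps from surfaces*, arXiv:2006.11961.
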